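\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of a gradient potential estimate]{A short proof of the gradient potential estimate for singular parabolic $p$-Laplace type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the intrinsic Riesz potential estimate of Dong and Zhu for gradients of solutions to singular parabolic equations modeled on $u_t-\Delta_pu=\mu$. The proof follows the size of $(|Du|-k)_+$ along an increasing sequence of levels $k$, and the only regularity theory it quotes is that of linear uniformly parabolic equations. It applies to all $p\in(\frac{2n}{n+1},2)$ in every dimension, which adds the range $1<p\le \frac54$ to their theorem when $n=1$.
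\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain, and let $\mu$ be a finite signed Radon measure on $\Omega_T=\Omega\times(-T,0)$. We study the equation
\begin{equation}\label{eq:u}
u_t-\dv a(x,t,Du)=\mu\quad\text{in }\Omega_T,
\end{equation}
where $D$ and $\dv$ act in $x$. The field $a:\Omega_T\times\R^n\to\R^n$ is measurable in $(x,t)$, continuous in $\xi$, and differentiable at $\xi\ne0$. We assume that for some $p\in(1,2)$, $0<\nu\le L$, and $s\ge0$,
\begin{gather}
|a(x,t,\xi)|+(s^2+|\xi|^2)^{1/2}|D_\xi a(x,t,\xi)|\le L(s^2+|\xi|^2)^{(p-1)/2},\label{growth}\\
\langle D_\xi a(x,t,\xi)\eta,\eta\rangle\ge\nu(s^2+|\xi|^2)^{(p-2)/2}|\eta|^2,\label{elliptic}\\
|a(x,t,\xi)-a(y,t,\xi)|\le L\,\omega(|x-y|)(s^2+|\xi|^2)^{(p-1)/2}\label{osc}
\end{gather}
for all $x,y\in\Omega$, $t\in(-T,0)$, $\xi\neq0$, and $\eta\in\R^n$. The modulus $\omega\ge0$ is nondecreasing and satisfies
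\begin{equation}\label{dini}
\int_0^1\omega(\rho)\,\frac{d\rho}{\rho}<\infty.
\end{equation}
The model case is $a=(s^2+|\xi|^2)^{(p-2)/2}\xi$. A solution is a function in $C^0(-T,0;L^2(\Omega))\cap L^p(-T,0;W^{1,p}(\Omega))$ that satisfies \eqref{eq:u} in the sense of distributions.

\subsection{Pointwise gradient estimates}
For singular elliptic equations, pointwise bounds for $Du$ by the Riesz potential of $\mu$ are due to Duzaar and Mingione \cite{DM10} when $p>2-\frac1n$, and to Dong and Zhu \cite{DZe} and Nguyen and Phuc \cite{NP} for smaller $p$. For parabolic equations with $p\ge2$, see \cite{DM11,KM14}. The parabolic estimates for $p\ne2$ are formulated on the intrinsic cylinders of DiBenedetto \cite{DiB},
\[
Q^\lambda_\rho(x_0,t_0):=B_\rho(x_0)\times(t_0-\lambda^{2-p}\rho^2,t_0),\qquad Q_\rho(x_0,t_0):=Q^1_\rho(x_0,t_0).
\]
Kuusi and Mingione \cite{KM13} proved the following theorem for $p>2-\frac1{n+1}$ and $q=1$. Dong and Zhu \cite[Theorem 1.1]{DZ} proved it for
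\begin{equation}\label{DZrange}
\begin{gathered}
\max\Big\{\frac{2n}{n+1},\frac{3n+2}{2n+2}\Big\}<p\le2-\frac1{n+1},\\
\max\Big\{\frac{n+2}{2n+2},\frac{n(2-p)}2\Big\}<q<p-\frac n{n+1}.
\end{gathered}
\end{equation}
Our purpose is to give a simpler proof. The radius $R$ below is the radius $r_\lambda$ of \cite{DZ}.

\begin{theorem}[Intrinsic estimate]\label{thm:main}
Let $\frac{2n}{n+1}<p<2$ and $q>\frac{n(2-p)}2$, and let $u$ solve \eqref{eq:u} under \eqref{growth}--\eqref{dini}. There are $c=c(n,p,\nu,L,q)\ge1$ and $R_0=R_0(n,p,\nu,L,q,\omega)\in(0,1/2]$ such that almost every $(x_0,t_0)\in\Omega_T$ has the following property. Whenever $\lambda>0$, $0<R\le R_0$, $Q^\lambda_{2R}(x_0,t_0)\subset\Omega_T$, and
\begin{equation}\label{hyp}
c\,\Big(\fint_{Q_R^\lambda(x_0,t_0)}(|Du|+s)^q\,dxdt\Big)^{1/q}+c\int_0^{2R}\frac{|\mu|(Q^\lambda_\rho(x_0,t_0))}{\rho^{n+1}}\,\frac{d\rho}\rho\le\lambda,
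\end{equation}
we have $|Du(x_0,t_0)|\le\lambda$.
\end{theorem}

The range of exponents contains \eqref{DZrange}, and for $n=1$ it includes every $p\in(1,2)$. As in \cite{KM13,DZ}, a suitable choice of $\lambda$ gives bounds by the potentials
\[
\mathbf I_1^{|\mu|}(x_0,t_0,r):=\int_0^r\frac{|\mu|(Q_\rho(x_0,t_0))}{\rho^{n+1}}\,\frac{d\rho}\rho,\qquad
\mathbf I_1^{|\mu_0|}(x_0,r):=\int_0^r\frac{|\mu_0|(B_\rho(x_0))}{\rho^{n-1}}\,\frac{d\rho}\rho .
\]

\begin{corollary}[Estimates on standard cylinders]\label{cor}
In the setting of Theorem \ref{thm:main}, there is $C=C(n,p,\nu,L,q)$ such that, for almost every $(x_0,t_0)$ and all $r\in(0,R_0]$ with $Q_{2r}(x_0,t_0)\subset\Omega_T$,
\begin{equation}\label{standard}
\begin{aligned}
|Du(x_0,t_0)|&\le C\,\big[\mathbf I_1^{|\mu|}(x_0,t_0,2r)\big]^{\frac2{(n+1)p-2n}}\\
&\quad+C\,\Big(\fint_{Q_r(x_0,t_0)}(|Du|+s+1)^q\,dxdt\Big)^{\frac2{2q-n(2-p)}}.
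\end{aligned}
\end{equation}
If $\mu=\mu_0\otimes f$ with a finite signed Radon measure $\mu_0$ on $\R^n$ and $f\in L^\infty(-T,0)$, the first term may be replaced by $C\,\big[\|f\|_{L^\infty}\mathbf I_1^{|\mu_0|}(x_0,2r)\big]^{1/(p-1)}$.
\end{corollary}

This corresponds to \cite[Theorem 1.2 and Corollary 1.3]{DZ}; see Remark \ref{rem} about the last exponent. The gradient continuity criteria of \cite{DZ} are separate results, which we do not treat.

\subsection{Outline of the proof}
The proof in \cite{DZ} controls the $L^q$-mean oscillation of $Du$. It needs Lipschitz and gradient H\"older estimates for the homogeneous singular equation, and an oscillation decay theorem obtained from a singular/nonsingular alternative. These are combined with a reverse H\"older inequality, the comparison estimate of Park and Shin \cite{PS}, and an exit time argument. We use none of these ingredients.

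We control only the part of $|Du|$ above a level $k$. Normalize $\lambda=1$, and suppose that on each of a sequence of shrinking cylinders $Du$ is within $e_j$, in $L^q$ average, of the gradient of a solution $v_j$ to an equation with frozen coefficients. The levels $k\ge1/4$ do not see the singularity at $\xi=0$, so Moser's local maximum principle bounds $(|Dv_j|-k)_+$ by its average. If $k$ is the bound already found for $|Dv_{j-1}|$, this average is at most $c(e_{j-1}+e_j)$. The successive bounds therefore grow by a summable amount. We isolate this in Lemma \ref{lem:iter} and use it twice: first to prove a Lipschitz estimate for homogeneous equations, and then to prove Theorem \ref{thm:main}. The comparison estimate is needed only for $q<p/2$, where it follows from one test function, without a Sobolev inequality.

Iteration over increasing levels on shrinking balls goes back to Kilpel\"ainen and Mal\'y \cite{KiMa}. Mingione \cite{Min} applied it to the gradient, for elliptic equations with $p=2$, by means of fractional Caccioppoli inequalities; see also De Filippis and Mingione \cite{DFM}. Lemma \ref{lem:iter} is a variant that requires no differentiability. For $k$-Hessian equations, Liu, Ma, and Zang \cite{LMZ} have recently obtained gradient potential estimates by propagating Lipschitz bounds without oscillation decay. The truncation argument in Lemma \ref{lem:comp} is that of \cite{BBGGPV}, and the benefit of lowering the exponent in a comparison estimate appears in \cite{NP}. The weighted maximum in Section \ref{sec3} is a standard device from $\eps$-regularity theory, as in \cite{Sch}.

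Section \ref{sec2} contains the iteration lemma and the classical facts that we quote. Homogeneous equations are treated in Section \ref{sec3}. The comparison estimate and the results above are proved in Section \ref{sec4}.

\section{Notation and basic inequalities}\label{sec2}

\subsection{Notation}
The condition $p>\frac{2n}{n+1}$ says exactly that $\frac{n(2-p)}2<\frac p2$. By H\"older's inequality, \eqref{hyp} is preserved when $q$ decreases. In proving Theorem \ref{thm:main} we therefore assume that
\begin{equation}\label{q}
\frac{n(2-p)}2<q<\frac p2<1 .
\end{equation}
Unless other dependence is indicated, constants depend only on $n,p,\nu,L,q$. Suprema are essential suprema, and matrices carry the operator norm. For a matrix $\mathcal A$, the inequality $\mathcal A\ge\theta$ means $\langle\mathcal A\eta,\eta\rangle\ge\theta|\eta|^2$ for all $\eta$. We fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. We write
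\[
Q_r:=Q_r(0,0),\qquad r_j:=8^{-j},\qquad [g]_r:=\Big(\fint_{Q_r}|g|^q\,dxdt\Big)^{1/q}.
\]
With $c_1:=2^{(n+2)/q}$, we have
\begin{equation}\label{basic}
[f+g]_r^q\le[f]_r^q+[g]_r^q,\qquad [f+g]_r\le2^{1/q}([f]_r+[g]_r),\qquad [g]_{r/2}\le c_1[g]_r .
\end{equation}
Integrating over the disjoint intervals $(r_j/4,r_j)$ and $(r_j,2r_j)$, respectively, gives
\begin{equation}\label{sums}
\sum_{j\ge0}\omega(r_j/4)\le\int_0^1\omega(\rho)\,\frac{d\rho}\rho,\qquad
\sum_{j\ge0}\frac{|\mu|(Q_{r_j})}{r_j^{n+1}}\le2^{n+2}\,\mathbf I_1^{|\mu|}(0,0,2).
\end{equation}
Finally, the change of variables
\begin{equation}\label{scale:u}
\begin{aligned}
\tilde u(x,t)&=(\lambda R)^{-1}u(x_0+Rx,t_0+\lambda^{2-p}R^2t),\\
\tilde a(x,t,\xi)&=\lambda^{1-p}a(x_0+Rx,t_0+\lambda^{2-p}R^2t,\lambda\xi)
\end{aligned}
\end{equation}
preserves \eqref{eq:u}--\eqref{osc}. The new data are $\tilde s=s/\lambda$, $\tilde\omega(\rho)=\omega(R\rho)$, and a measure $\tilde\mu$ with $|\tilde\mu|(Q_\rho)=\lambda^{-1}R^{-n-1}|\mu|(Q^\lambda_{R\rho}(x_0,t_0))$.

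\subsection{An iteration lemma}
For $N\ge1$, let $\mathcal S_N(r)$ be the set of nonnegative $f\in L^q(Q_r)$ such that
\[
\sup_{Q_{r/2}}f\le k+N\,[(f-k)_+]_r\quad\text{for every }k\ge1/4 .
\]

\begin{lemma}\label{lem:iter}
There is $\eps=\eps(n,q,N)>0$ with the following property. Let $0\le g\in L^q(Q_1)$ and $e_j\ge0$ satisfy $[g]_1+\sum_{j\ge0}e_j\le\eps$. Suppose that for each $j\ge0$ with $[g]_{r_j}\le1$ there is $f_j\in\mathcal S_N(r_j/4)$ with $[g-f_j]_{r_j/4}\le e_j$. Then $[g]_{r_j}\le1/2$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Put $e_{-1}:=[g]_1$ and $c_2:=2^{1/q}c_1^3N$, and define
\[
k_0:=1/4,\qquad k_{j+1}:=k_j+c_2(e_{j-1}+e_j).
\]
Choose $\eps$ so that $(1/4+2c_2\eps)^q+(c_1\eps)^q\le2^{-q}$. Since $k_j\le1/4+2c_2\eps$, the bound $[g]_{r_j}\le1/2$ follows from \eqref{basic} as soon as
\begin{equation}\label{induction}
[(g-k_j)_+]_{r_j}\le c_1e_{j-1}.
\end{equation}
This is clear for $j=0$. If it holds for some $j$, then $[g]_{r_j}\le1/2$, so $f_j$ exists. From $(f_j-k_j)_+\le(g-k_j)_++|g-f_j|$ and \eqref{basic} we get
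\[
\sup_{Q_{r_{j+1}}}f_j\le k_j+2^{1/q}N(c_1^3e_{j-1}+e_j)\le k_{j+1}.
\]
Hence $(g-k_{j+1})_+\le|g-f_j|$ in $Q_{r_{j+1}}$, which gives \eqref{induction} for $j+1$.
\end{proof}

\subsection{Uniformly parabolic equations}
We quote two classical results. The first is Moser's local maximum principle; see \cite[Theorem 6.17]{Lie}.

\begin{lemma}\label{lem:moser}
Let $\mathcal A(x,t)$ be measurable, with $\mathcal A\ge\theta>0$ and $|\mathcal A|\le1/\theta$. Every nonnegative local weak subsolution of $z_t-\dv(\mathcal ADz)=0$ in $Q_r$ satisfies $\sup_{Q_{r/2}}z\le c(n,q,\theta)\,[z]_r$.
\end{lemma}

The second is used only qualitatively. It concerns the equation
\begin{equation}\label{eq:w}
w_t-\dv b(x,t,Dw)=0\quad\text{in }Q_r,
\end{equation}
whose solutions are always taken in the space
\[
\mathcal H:=\{w\in L^2(-r^2,0;H^1(B_r)):\ w_t\in L^2(-r^2,0;H^{-1}(B_r))\}.
\]

\begin{lemma}\label{lem:classical}
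Let $b$ be smooth on $\overline{Q_r}\times\R^n$, with $D_xb$ and $D_\xi b$ bounded and $D_\xi b\ge\theta$ for some $\theta>0$.
\begin{enumerate}
\item[(i)] For each $\varphi\in\mathcal H$, \eqref{eq:w} has a solution with $w=\varphi$ on the parabolic boundary, that is, $w-\varphi\in L^2(-r^2,0;H^1_0(B_r))$ and $(w-\varphi)(\cdot,-r^2)=0$.
\item[(ii)] If $w$ solves \eqref{eq:w} and $\mathbf e$ is a unit vector, then $z=\mathbf e\cdot Dw$ is a local weak solution of
\[
z_t-\dv\big(D_\xi b(x,t,Dw)Dz\big)=\dv\big((\mathbf e\cdot D_xb)(x,t,Dw)\big),
\]
and $Dw$ is continuous in $B_r\times(-r^2,0]$.
\end{enumerate}
\end{lemma}

Part (i) is the existence theorem for monotone operators \cite[Theorem 30.A]{Zei}, applied to $w-\varphi$. The equation in (ii) is obtained by difference quotients. It is linear and uniformly parabolic, and its right-hand side is the divergence of a bounded field. Continuity thus follows from the De Giorgi--Nash--Moser theorem \cite[Chapter III, Theorems 8.1 and 10.1]{LSU}.

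\section{Gradient estimates for homogeneous equations}\label{sec3}

We shall compare $u$ with solutions of smooth approximations of \eqref{eq:u}. Put $\Lambda:=8L+2+3/\nu$. We call $b$ a \emph{regular field} on $Q_r$, with modulus $\omega$, if it is as in Lemma \ref{lem:classical} and there is $\kappa\in(0,1]$ such that, with
\[
\psi(\lambda):=\max\{\lambda^{p-2},\kappa\},
\]
the following hold for every $\lambda\ge1$:
\begin{alignat}{2}
D_\xi b(x,t,\xi)&\ge\Lambda^{-1}\psi(\lambda)&\quad&\text{if }|\xi|\le\lambda,\label{b1}\\
|D_\xi b(x,t,\xi)|&\le\Lambda\psi(\lambda)&&\text{if }|\xi|\ge\lambda/4,\label{b2}\\
|b(x,t,\xi)-b(y,t,\xi)|&\le\Lambda\lambda\psi(\lambda)\,\omega(|x-y|)&&\text{if }|\xi|\le\lambda.\label{b3}
\end{alignat}
Note that $\lambda^{-1}\le\psi(\lambda)\le1$. No constant below depends on $\kappa$ or on the smoothness of $b$.

This class is invariant under intrinsic scaling. Let $\lambda\ge1$, $\sigma>0$, and $\rho=\sigma\psi(\lambda)^{1/2}$, and suppose that $B_\rho(x_1)\times(t_1-\sigma^2,t_1)\subset Q_r$. If $w$ solves \eqref{eq:w}, then
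\begin{equation}\label{scale:w}
\tilde w(x,t)=\frac{w(x_1+\rho x,t_1+\sigma^2t)}{\lambda\rho},\qquad
\tilde b(x,t,\xi)=\frac{b(x_1+\rho x,t_1+\sigma^2t,\lambda\xi)}{\lambda\psi(\lambda)}
\end{equation}
satisfy \eqref{eq:w} in $Q_1$. For $\tau\ge1$ we have $\psi(\lambda\tau)/\psi(\lambda)=\max\{\tau^{p-2},\kappa/\psi(\lambda)\}$. Therefore $\tilde b$ is regular, with parameter $\kappa/\psi(\lambda)$ and modulus $\omega(\rho\,\cdot)$.

The result of this section is a Lipschitz estimate.

\begin{theorem}\label{thm:lip}
There is $\delta=\delta(n,p,\nu,L,q)>0$ such that the following holds. Let $w$ solve \eqref{eq:w} with a regular field whose modulus satisfies $\int_0^r\omega(\rho)\,d\rho/\rho\le\delta$. If $[Dw]_r\le K$, then $|Dw|\le A$ in $Q_{r/2}$, where $A=A(n,p,\nu,L,q,K)\ge1$.
\end{theorem}

We first show that a gradient which is known to be bounded is close to the class $\mathcal S_N$.

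\begin{lemma}\label{lem:freeze}
Let $w$ solve \eqref{eq:w} with a regular field of modulus $\omega$, and let $|Dw|\le A$ in $Q_r$, where $A\ge1$. Then there is $f\in\mathcal S_N(r)$ with
\[
\big[|Dw|-f\big]_r\le N\omega(r),\qquad N=N(n,q,\Lambda,A).
\]
\end{lemma}

\begin{proof}
Freeze $x$ and modify the field for large $\xi$ by setting
\[
b_0(t,\xi):=b(0,t,\xi)+\chi(|\xi|/A)\,\xi .
\]
The derivative of the added term is bounded by an absolute constant, is nonnegative, and equals the identity for $|\xi|\ge2A$. By \eqref{b1} with $\lambda=2A$ and \eqref{b2} with $\lambda=1$, there is $\theta=\theta(\Lambda,A)\in(0,1)$ such that
\begin{equation}\label{b0}
D_\xi b_0\ge\theta\quad\text{for all }\xi,\qquad |D_\xi b_0|\le1/\theta\quad\text{for }|\xi|\ge1/4 .
\end{equation}
Let $v$ solve $v_t-\dv b_0(t,Dv)=0$ in $Q_r$, with $v=w$ on the parabolic boundary. Since $|Dw|\le A$, \eqref{b3} gives $|b(x,t,Dw)-b_0(t,Dw)|\le\Lambda A\,\omega(r)$. Testing the difference of the two equations with $w-v$, we obtain
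\[
\theta\fint_{Q_r}|Dw-Dv|^2\,dxdt\le\Lambda A\,\omega(r)\fint_{Q_r}|Dw-Dv|\,dxdt .
\]
By H\"older's inequality, $[Dw-Dv]_r\le\theta^{-1}\Lambda A\,\omega(r)$.

It remains to check that $f:=|Dv|$ belongs to $\mathcal S_N(r)$. Let $k\ge1/4$ and $|\mathbf e|=1$. The function $z=\mathbf e\cdot Dv$ solves $z_t-\dv(\mathcal ADz)=0$ with $\mathcal A=D_\xi b_0(t,Dv)$, so $(z-k)_+$ is a subsolution. Its gradient vanishes almost everywhere on $\{z\le k\}$, so we may replace $\mathcal A$ by the identity there. On $\{z>k\}$ we have $|Dv|>1/4$. Thus \eqref{b0} and Lemma \ref{lem:moser} yield
\[
\sup_{Q_{r/2}}\mathbf e\cdot Dv\le k+N[(z-k)_+]_r\le k+N[(|Dv|-k)_+]_r .
\]
Now take the supremum over $\mathbf e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
By \eqref{scale:w} with $\lambda=1$, we may take $r=1$. Set
\[
\gamma:=q-\frac{n(2-p)}2>0,\qquad\beta:=\frac{n+2}\gamma,\qquad d(x,t):=\frac34-\max\{|x|,|t|^{1/2}\}.
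\]
Let $N$ be given by Lemma \ref{lem:freeze} with $2^\beta$ in place of $A$. Let $\eps$ be given by Lemma \ref{lem:iter} for this $N$, and put $\delta:=\eps/(2N)$.

The continuous function $d^\beta|Dw|$ attains its maximum over $\overline{Q_{3/4}}$ at a point $(x_1,t_1)$. Put $\lambda:=|Dw(x_1,t_1)|$ and $\sigma:=d(x_1,t_1)/2$. Since $d\ge1/4$ in $Q_{1/2}$, it suffices to bound $\sigma^\beta\lambda$, and we may assume that $\sigma>0$ and $\lambda\ge1$. In $Q_\sigma(x_1,t_1)$ we have $d\ge\sigma$, and hence $|Dw|\le2^\beta\lambda$. As $\psi(\lambda)\le1$, the function $\tilde w$ in \eqref{scale:w} satisfies
\[
|D\tilde w|\le2^\beta\quad\text{in }Q_1,\qquad|D\tilde w(0,0)|=1,
\]
and the modulus of $\tilde b$ is at most $\omega$.

Lemma \ref{lem:freeze}, applied in each $Q_{r_j/4}$, provides the functions $f_j$ of Lemma \ref{lem:iter} for $g=|D\tilde w|$, with $e_j=N\omega(r_j/4)$. By \eqref{sums}, $\sum_je_j\le\eps/2$. If $[D\tilde w]_1\le\eps/2$, then Lemma \ref{lem:iter} and continuity give $|D\tilde w(0,0)|\le1/2$, which is false. Therefore
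\[
(\eps/2)^q\le[D\tilde w]_1^q\le\lambda^{-q}\psi(\lambda)^{-n/2}\sigma^{-n-2}K^q\le(\sigma^\beta\lambda)^{-\gamma}K^q,
\]
where we used $\psi(\lambda)\ge\lambda^{p-2}$. This bounds $\sigma^\beta\lambda$.
\end{proof}

\section{Pointwise gradient estimates}\label{sec4}

\subsection{A comparison result}

\begin{lemma}\label{lem:comp}
Let $u$ solve \eqref{eq:u} in $Q_r$ under \eqref{growth}--\eqref{osc}. Suppose that
\[
s\le1,\qquad[Du]_r\le1,\qquad|\mu|(Q_r)\le m\,r^{n+1}\quad\text{for some }m\in(0,1].
\]
Then there are a regular field $b$ on $Q_{r/2}$ with modulus $\omega$ and a solution $w$ of $w_t-\dv b(x,t,Dw)=0$ in $Q_{r/2}$ such that $[Du-Dw]_{r/2}\le cm$.
\end{lemma}

\begin{proof}
By \eqref{scale:u} with $\lambda=1$, we may take $r=1$. Write $Q:=Q_{1/2}$ and $p':=p/(p-1)$. All mollifications use nonnegative kernels that average over earlier times only. For small radii they are then smooth on $\overline Q$ and involve only values in $Q_1$.

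\emph{Step 1: Regularization.}
Since $p-2>-1$, \eqref{growth} shows that $a(x,t,\cdot)$ is absolutely continuous on lines and H\"older continuous, uniformly in $(x,t)$. For $\kappa\in(0,1/8)$, let $a_\kappa$ be the mollification of $a$ in $(x,t,\xi)$ with radius $\kappa$. Let $\lambda\ge1$. By \eqref{growth}--\eqref{osc}, for $|\xi|\le\lambda$ we have
\[
D_\xi a_\kappa\ge\nu(3\lambda)^{p-2},\qquad|a_\kappa(x,t,\xi)-a_\kappa(y,t,\xi)|\le L(3\lambda)^{p-1}\omega(|x-y|),
\]
and for $|\xi|\ge\lambda/4$ we have $|D_\xi a_\kappa|\le L(\lambda/8)^{p-2}$. Define
\[
b(x,t,\xi):=\big(1-\chi(|\xi|/M)\big)a_\kappa(x,t,\xi)+\kappa\xi .
\]
For $|\xi|\ge M\ge1$, the $\xi$-derivative of the first term has norm at most $cM^{p-2}$, where $c\ge1$. Choose $M\ge1/\kappa$ with $cM^{p-2}\le\kappa/2$. Then $D_\xi b\ge\kappa/2$ and $|D_\xi b|\le2\kappa$ for $|\xi|\ge M$, while $\psi(\lambda)=\kappa$ for $\lambda\ge M$. Together with the bounds for $a_\kappa$, this gives \eqref{b1}--\eqref{b3}. Since $b=\kappa\xi$ for $|\xi|\ge2M$, its first derivatives are bounded, and so $b$ is regular.

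Let a bar denote mollification in $(x,t)$, with a radius independent of $\kappa$. Then $\int_Q|\bar\mu|\,dxdt\le m$ and
\[
\bar u_t-\dv b(x,t,D\bar u)=\bar\mu+\dv F\quad\text{in }Q,\qquad F:=\overline{a(\cdot,Du)}-b(\cdot,D\bar u).
\]
As the radius tends to zero, $D\bar u\to Du$ in $L^p(Q)$ and $\overline{a(\cdot,Du)}-a(\cdot,D\bar u)\to0$ in $L^{p'}(Q)$. For a fixed radius, $D\bar u$ is bounded. Hence $b(\cdot,D\bar u)\to a(\cdot,D\bar u)$ boundedly and almost everywhere as $\kappa\to0$, by Lebesgue differentiation and the uniform continuity of $a$ in $\xi$. We can thus fix first the radius and then $\kappa$ so that
\begin{equation}\label{smallF}
[Du-D\bar u]_{1/2}\le m,\qquad\int_Q\big(|F|(1+|D\bar u|)+|F|^{p'}\big)\,dxdt\le m^2 .
\end{equation}
Let $w$ solve $w_t-\dv b(x,t,Dw)=0$ in $Q$, with $w=\bar u$ on the parabolic boundary.

\emph{Step 2: The estimate.}
Set
\[
h:=\bar u-w,\qquad H:=1+|D\bar u|+|Dh|,\qquad W:=H^{(p-2)/2}|Dh| .
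\]
By \eqref{b1} with $\lambda=H$,
\[
\langle b(x,t,D\bar u)-b(x,t,Dw),Dh\rangle\ge\Lambda^{-1}W^2 .
\]
At each point, either $|Dh|\le1+|D\bar u|$ or $|Dh|^p\le2W^2$. Young's inequality therefore gives
\[
|F||Dh|\le(2\Lambda)^{-1}W^2+|F|(1+|D\bar u|)+c|F|^{p'}.
\]
For $k\ge m$, let $T_k(y):=\max\{-k,\min\{y,k\}\}$ and $\Theta_k(y):=\int_0^yT_k$. Test the equation for $h$ with $T_k(h)$ up to time $\tau\in(-1/4,0]$. The last two inequalities and \eqref{smallF} yield
\[
\int_{B_{1/2}}\Theta_k(h(x,\tau))\,dx+\frac1{2\Lambda}\int_{Q\cap\{t<\tau,\ |h|<k\}}W^2\,dxdt\le km+cm^2\le ckm .
\]
We have $\Theta_k\ge0$, and $\Theta_k(h)\ge k^2/2$ where $|h|\ge k$. Consequently, with all sets taken in $Q$,
\[
|\{W>k\}|\le|\{|h|\ge k\}|+|\{|h|<k,\ W>k\}|\le cm/k\quad\text{for all }k\ge m .
\]
By \eqref{q}, $\alpha:=2q/p<1$, and so
\[
\fint_QW^\alpha\,dxdt\le m^\alpha+cm\int_m^\infty k^{\alpha-2}\,dk\le cm^\alpha .
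\]
Let $X:=[Dh]_{1/2}^q<\infty$. Since $[D\bar u]_{1/2}\le c$, H\"older's inequality gives
\[
X\le\Big(\fint_QW^\alpha\,dxdt\Big)^{p/2}\Big(\fint_QH^q\,dxdt\Big)^{1-p/2}\le cm^q(1+X)^{1-p/2}.
\]
As $m\le1$, this implies first $X\le c$ and then $X\le cm^q$. The lemma now follows from \eqref{smallF} and \eqref{basic}.
\end{proof}

\subsection{Proof of the pointwise gradient estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(x_0,t_0)$ be a Lebesgue point of $Du$ with respect to the cylinders $Q_\rho(x_0,t_0)$. Almost every point has this property, and it is preserved by \eqref{scale:u} for all $\lambda$ and $R$. Let $\eps_0\in(0,1)$ be a constant to be chosen. Take $c=1/\eps_0$ in \eqref{hyp}, and choose $R_0\le1/2$ with $\int_0^{R_0}\omega(\rho)\,d\rho/\rho\le\eps_0$. After applying \eqref{scale:u} and dropping the tildes, we have
\[
\big[|Du|+s\big]_1+\mathbf I_1^{|\mu|}(0,0,2)\le\eps_0,\qquad\int_0^1\omega(\rho)\,\frac{d\rho}\rho\le\eps_0,
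\]
and we must show that $|Du(0,0)|\le1$.

Put $m_j:=r_j^{-n-1}|\mu|(Q_{r_j})+2^{-j}\eps_0$. By \eqref{sums}, $\sum_jm_j\le2^{n+3}\eps_0$. We require $\eps_0\le\min\{2^{-n-3},\delta\}$, with $\delta$ from Theorem \ref{thm:lip}. In particular $s\le1$ and $0<m_j\le1$.

Consider any $j$ with $[Du]_{r_j}\le1$. Lemma \ref{lem:comp} gives a solution $w_j$ in $Q_{r_j/2}$, for a regular field with modulus $\omega$, such that $[Du-Dw_j]_{r_j/2}\le Cm_j$. Hence $[Dw_j]_{r_j/2}\le K$, and Theorem \ref{thm:lip} gives $|Dw_j|\le A$ in $Q_{r_j/4}$. Lemma \ref{lem:freeze} then provides $f_j\in\mathcal S_N(r_j/4)$ with
\[
\big[|Du|-f_j\big]_{r_j/4}\le C\big(m_j+\omega(r_j/4)\big).
\]
Here $C$, $K$, $A$, and $N$ depend only on $n,p,\nu,L,q$, and not on $j$ or $\eps_0$.

For every $j\ge0$, let $e_j$ denote the last right-hand side. By \eqref{sums}, $[Du]_1+\sum_je_j\le C\eps_0$. Fix $\eps_0$ so that this is at most the constant $\eps(n,q,N)$ of Lemma \ref{lem:iter}. That lemma gives $[Du]_{r_j}\le1/2$ for all $j$. Letting $j\to\infty$, we conclude that $|Du(0,0)|\le1/2$.
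\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $q>\frac{n(2-p)}2$ is arbitrary. Let $\lambda\ge1$ and $R:=\lambda^{(p-2)/2}r\le R_0$. Since $Q^\lambda_{\lambda^{(p-2)/2}\rho}(x_0,t_0)\subset Q_\rho(x_0,t_0)$, the left-hand side of \eqref{hyp} is at most
\[
c\lambda^{\frac{n(2-p)}{2q}}\Big(\fint_{Q_r(x_0,t_0)}(|Du|+s)^q\,dxdt\Big)^{1/q}+c\lambda^{\frac{(n+1)(2-p)}2}\,\mathbf I_1^{|\mu|}(x_0,t_0,2r).
\]
Both exponents of $\lambda$ are less than one. Let $\lambda$ be the right-hand side of \eqref{standard}, which we may assume finite. For $C$ large, $\lambda\ge1$ and each term above is at most $\lambda/2$, so Theorem \ref{thm:main} applies.

If $\mu=\mu_0\otimes f$, then $|\mu|(Q^\lambda_\rho(x_0,t_0))\le\lambda^{2-p}\rho^2\|f\|_{L^\infty}|\mu_0|(B_\rho(x_0))$. The second term can thus be replaced by $c\lambda^{2-p}\|f\|_{L^\infty}\mathbf I_1^{|\mu_0|}(x_0,2r)$, and we conclude in the same way.
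\end{proof}

\begin{remark}\label{rem}
In the arXiv version of \cite{DZ}, the last exponent in \eqref{standard} is printed as $\frac{2q}{2q-n(2-p)}$. The proof there gives that power of $\big(\fint(|Du|+s+1)^q\big)^{1/q}$, which agrees with \eqref{standard}. The exponent in \eqref{standard} cannot be lowered. Indeed, let $U$ be a Barenblatt solution of $U_t=\Delta_pU$ with its pole before time $-T$, translated so that $DU(0,t_0)\ne0$. Then $|DU|\le C(1+|x|)^{-2/(2-p)}\in L^q(\R^n)$ for $-T<t<0$. As $\lambda\to\infty$, the solutions $u=\lambda^{p/2}U(\lambda^{(2-p)/2}x,t)$ have $|Du(0,t_0)|$ of order $\lambda$, while $\int_{Q_r(0,t_0)}|Du|^q\,dxdt\le C\lambda^{q-n(2-p)/2}$.
\end{remark}

\end{document}
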